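\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theor}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\begin{document}

\title[Stabilized generating tuples of random groups]{Stabilized generating tuples of random groups: a short proof of a theorem of Kapovich and Weidmann}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kapovich and Weidmann found, for each $n\ge 2$, random torsion-free one-ended hyperbolic groups of rank $n$ with two generating $n$-tuples that need $n$ stabilizations to become Nielsen equivalent. We give a short proof of their theorem, for the same random presentations.
\end{abstract}

\maketitle

\section*{Introduction}

Nielsen's study of free groups \cite{N} rests on three operations on a tuple of group elements:
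\begin{enumerate}
\item inverting an entry;
\item exchanging two entries;
\item multiplying an entry on the right by another entry or its inverse.
\end{enumerate}
Tuples $\mathbf g$ and $\mathbf h$ that are joined by a sequence of these operations are \emph{Nielsen equivalent}, written $\mathbf g\sim\mathbf h$. To \emph{stabilize} $\mathbf g$ $k$ times is to pass to the tuple $(\mathbf g,1^k)$ with $k$ further trivial entries. If $\mathbf g$ and $\mathbf h$ are $k$-tuples generating the same subgroup, then
\begin{equation}\label{eq:swap}
(\mathbf g,1^k)\sim(\mathbf g,\mathbf h)\sim(\mathbf h,1^k).
\end{equation}
So $n$ stabilizations always suffice for two generating $n$-tuples. Kapovich and Weidmann proved that this bound is sharp, even when $n$ is the \emph{rank} of the group, that is, the least size of a generating set.

Let $A=\{a_1,\dots,a_n\}$ and $B=\{b_1,\dots,b_n\}$. Choose reduced words $v_1,\dots,v_n\in F(A)$ and $u_1,\dots,u_n\in F(B)$ of length $N$, uniformly and independently. A property holds \emph{generically}, and the tuples having it form a \emph{generic set}, if its probability tends to $1$ as $N\to\infty$.

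\begin{theor}[Kapovich--Weidmann \cite{KW2}]\label{thm:A}
Let $n\ge2$. Generically the group
\[
G=\langle a_1,\dots,a_n,b_1,\dots,b_n\mid a_i=u_i,\ b_i=v_i\ \ (1\le i\le n)\rangle \tag{$*$}
\]
is torsion-free, word-hyperbolic, one-ended and of rank $n$, and the tuples $(a_1,\dots,a_n,1^{n-1})$ and $(b_1,\dots,b_n,1^{n-1})$ are not Nielsen equivalent in $G$.
\end{theor}

The same authors had treated a single stabilization in \cite{KW1}. Before that, Evans \cite{E} had found metabelian groups with large non-minimal generating tuples that stay inequivalent after a prescribed number of stabilizations. Algebraic invariants of Nielsen classes were developed by Lustig and Moriah \cite{LM}. Kapovich \cite{K} has recently described a relation-module obstruction for once-stabilized tuples, and leaves open whether it detects the examples of \cite{KW1}. We know of no proof of Theorem~\ref{thm:A} other than the original one.

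The purpose of this paper is to give a much shorter proof. We keep the strategy of \cite{KW2}: fold a wedge of circles until a small subgraph carries $F(A)$, locate a long arc outside it by means of a quotient graph labelled by $B$, and relabel that arc to reduce a complexity whose first term counts subwords of relators. Surgery on arcs and the counting of words readable in small graphs go back to Arzhantseva and Ol'shanskii \cite{AO}. The simplification comes from four changes.
\begin{enumerate}
\item We stop folding earlier, while no subgraph below a certain size carries $F(A)$. This makes the classification of path-surjective maps \cite[Section~3]{KW2} unnecessary.
\item One pigeonhole argument, Lemma~\ref{lem:arc}, is used twice. It replaces the theorem on almost injective lifts \cite[Section~4]{KW2} and the analysis of such lifts in \cite[Section~7]{KW2}.
\item We minimize over tuples together with their factorizations, so the complexity need not be made independent of a factorization as in \cite[Section~6]{KW2}. We also count all $2n-1$ entries, which makes the terminal case trivial.
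\item The rank and the number of ends are deduced from the Nielsen inequivalence, and need no folding argument of their own.
\end{enumerate}
No result of \cite{KW1,KW2} is used. We quote only basic facts about folds and small cancellation, Grushko's theorem, and Stallings' theorem on ends.

\section{Outline of the proof}

Eliminating the $b_i$ from $(*)$ gives a small cancellation presentation of $G$ on $A$, with relators $U_1,\dots,U_n$ of length about $N^2$. If the two stabilized tuples were equivalent, then $(b_1,\dots,b_n,1^{n-1})$ would lift to a generating tuple of $F(A)$. We show that the lift can be chosen so that no entry contains almost all of a relator. It is then $(v_1,\dots,v_n,1^{n-1})$, which does not generate $F(A)$.

Suppose that an entry does contain almost all of a relator. We fold the wedge of circles labelled by the entries until a subgraph $\Psi$ with about $12n\sqrt N$ edges first carries $F(A)$. Call the resulting graph $\Delta$. By Section~\ref{S:random}, each $v_j$ has a subword that can only be read inside an arc of $\Delta$. Recording where these subwords are read gives a graph labelled by $B$, in which a third of some $u_i^{\pm1}$ is readable. Since $\Psi$ is collapsed in this graph, its Betti number is at most $n-1$, and Section~\ref{S:random} applies again. It yields an arc of $\Delta$ outside $\Psi$ that is labelled by a long subword of the relator (Section~\ref{S:arc}). Relabelling this arc by the rest of the relator gives a simpler generating lift (Section~\ref{S:reduction}).

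\section{Preliminaries}

\subsection{Labelled graphs and folds}

Fix $n\ge2$, and let $X$ be $A$ or $B$. An \emph{$X$-graph} is a finite graph whose oriented edges are labelled by letters of $X^{\pm1}$, with inverse edges having inverse labels. When counting the edges of a graph we ignore orientation. A word is \emph{readable} in a graph if it labels a path. A path is \emph{reduced} if it does not backtrack; every path with reduced label is reduced. We write $b(\Gamma)$ for the first Betti number. Collapsing each component of a subgraph $\Gamma'$ to a point lowers $b(\Gamma)$ by $b(\Gamma')$.

\begin{defn}
A connected $X$-graph $\Gamma$ is \emph{full} if the labelling homomorphism $\pi_1(\Gamma)\to F(X)$ is onto. It is \emph{thin} if it is not full and $b(\Gamma)\le2n-2$.
\end{defn}

These notions do not depend on the base vertex. A full graph has Betti number at least $n$, so a connected $X$-graph with Betti number at most $n-1$ is thin.

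A \emph{fold} identifies two edges with the same initial vertex and the same label; see \cite{St2}. It preserves the number of components, is surjective on $\pi_1$, and does not change the image of $\pi_1$ in $F(X)$. A graph that admits no fold is \emph{folded}; its vertices have degree at most $2n$. The only folded full graph is the \emph{rose}, which has one vertex and one loop for each element of $X$.

\begin{lem}\label{lem:full}
The following hold:
\begin{enumerate}
\item If $\Delta$ is full and $b(\Delta)\le2n-1$, then every connected subgraph of $\Delta$ is full or thin.
\item If $\Gamma\to\Gamma'$ is a fold and $\Gamma'$ has a full subgraph $\Psi$ with at most $k$ edges, then $\Gamma$ has a full subgraph with at most $k+2$ edges.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A connected subgraph with Betti number $2n-1$ carries all of $\pi_1(\Delta)$, so it is full.

(2) Let $e$ be the common image of the two identified edges. If $\Psi$ misses the terminal vertex of $e$, it lifts isomorphically to $\Gamma$. Otherwise $\Psi\cup e$ is full. Its preimage has one more edge and folds onto it, so the preimage is full too.
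\end{proof}

\subsection{Nodes and arcs}

A \emph{framing} of a connected graph is a non-empty set of vertices, called \emph{nodes}, such that all other vertices have degree $2$ and cutting at the nodes leaves at most $6n$ segments. These segments are the \emph{arcs}. A reduced path is \emph{interior} if it meets no node. An interior path is an embedded segment of an arc. Any reduced path that shares an edge with it must follow it in both directions until one of the two paths ends.

\subsection{Small cancellation}

We regard a cyclically reduced word as an oriented labelled circle. A \emph{position} in a list of words, or of circles, is a member of the list together with a starting place in it. We use the following standard facts; see \cite[Chapter~V]{LS} and \cite{Str}.

\begin{prop}\label{prop:sc}
Let $U_1,\dots,U_n\in F(A)$ be cyclically reduced of length at least $L$, and let $D\le L/8$. Suppose that no word of length $D$ occurs at two positions on the $2n$ circles $U_i^{\pm1}$. Then $\langle A\mid U_1,\dots,U_n\rangle$ is torsion-free and word-hyperbolic. Every non-empty reduced word that is trivial in this group has a subword of length $L-3D$ that occurs on one of the circles.
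\end{prop}

Indeed, the hypothesis gives the condition $C'(D/L)$ and excludes proper powers. The last assertion is Greendlinger's lemma.

\section{Reading random words in graphs}\label{S:random}

\begin{conv}
Put
\[
P=\lceil\sqrt N\,\rceil,\qquad K=12nP,\qquad M=\lfloor N/(40n)\rfloor,\qquad D=4PN.
\]
Thus $P$ and $K$ have order $N^{1/2}$, $M$ has order $N$, and $D$ has order $N^{3/2}$. We always assume that $N$ is large in terms of $n$. The $4n$ words $u_i^{\pm1},v_i^{\pm1}$ are the \emph{defining words}.
\end{conv}

Randomness enters only through the next lemma, whose proof is a count in the manner of \cite{AO}.

\begin{lem}\label{lem:generic}
Generically the defining words have these two properties.
\begin{enumerate}
\item[(G1)] No word of length $P$ occurs at two positions in them.
\item[(G2)] None of their subwords of length $M$ is readable in a thin graph with at most $K$ edges.
\end{enumerate}
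\end{lem}

\begin{proof}
(G1) Choose the letters of the $u_i$ and $v_i$ one at a time, and fix two positions. Occurrences of a word and of its inverse cannot overlap in a reduced word, since the overlap would be its own inverse. In every other case, agreement at the two positions prescribes each of the $P$ letters of the later occurrence in terms of earlier letters. Hence (G1) fails with probability at most $(4nN)^2(2n-1)^{-P}$, which tends to $0$.

(G2) Suppose that a reduced word of length $M$ is readable in a thin graph with at most $K$ edges. We may assume that the graph is folded. It is not a tree, since $M>K$. Removing its hanging trees leaves a folded thin graph $\Theta$ with no vertex of degree $1$. After deleting $K$ letters at each end, the word is readable in $\Theta$. Since
\[
\sum_z(\deg z-2)=2b(\Theta)-2<2(2n-2),
\]
at most one vertex of $\Theta$ has degree $2n$.

We claim that a reduced path of positive length in $\Theta$ has at most $q=(2n-1)^2-1$ reduced extensions by two edges. This is clear if it ends at a vertex of degree less than $2n$. At a vertex of degree $2n$ the number of non-loop edges is even, and it is not zero because $\Theta$ is not the rose. So some reduced extension by one edge ends at a vertex of smaller degree, and the claim follows.

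There are $e^{O(K\log K)}$ possibilities for $\Theta$. The number of words under consideration is therefore at most
\[
e^{O(K\log K)}\cdot(2n)^{2K}\cdot 2Kq^{M/2}=e^{o(N)}q^{M/2}.
\]
At each of the at most $4nN$ positions, the subword of length $M$ is uniformly distributed over more than $(2n-1)^M$ words. As $\sqrt q<2n-1$, the probability that (G2) fails tends to $0$.
\end{proof}

From now on we assume (G1) and (G2).

\begin{lem}\label{lem:arc}
Let $\Gamma$ be a framed $X$-graph in which every connected subgraph with at most $K$ edges is thin. Let $w\in F(X)$ be a subword of a defining word, with $|w|\ge N/3$. Then $w$ has a subword $m$ of length $M$ such that every path in $\Gamma$ labelled $m$ is interior.
\end{lem}

\begin{proof}
From each arc of length at least $P$ take the segment of length $P$ at either end. This gives at most $12n$ \emph{end segments}. By (G1), the label of an end segment and its inverse together occur at most once in $w$. Since $w$ contains $12n+1$ disjoint subwords of length $M$, one of these subwords, $m$, contains none of the labels or their inverses.

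A path labelled $m$ thus never traverses a whole end segment. If it meets a node, it is confined to the first $P$ and the last $P$ edges of each arc. Its image then has at most $12nP=K$ edges and is thin, contrary to (G2).
\end{proof}

\section{The relators $U_i$}\label{S:relators}

Let $U_i$ be the cyclic reduction of $a_i^{-1}u_i(v_1,\dots,v_n)$. Then
\[
G=\langle a_1,\dots,a_n\mid U_1,\dots,U_n\rangle. \tag{$**$}
\]
Write $\bar v_j$ for $v_j$ with $P$ letters deleted at each end.

By (G1), fewer than $P$ letters cancel between two adjacent factors $v_j^{\pm1}$, $v_k^{\pm1}$ that do not come from mutually inverse letters of $B^{\pm1}$. Call the place where $a_i^{-1}$ stands, between the last factor and the first, the \emph{seam}. If $a_i^{-1}$ cancels against one of its neighbours, then fewer than $P$ further letters of each neighbour cancel. Otherwise a word of length $P$ would start both at the first letter of a defining word and at the second letter of one.

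So each letter $b_j^\epsilon$ of $u_i^{\pm1}$ leaves on the circle $U_i^{\pm1}$ a subword of $v_j^\epsilon$ that contains $\bar v_j^{\,\epsilon}$. We call it a \emph{syllable of type $b_j^\epsilon$}. The circle consists of $N$ syllables and at most one more letter, at the seam. Hence $N(N-2P)\le|U_i|\le N^2+1$. With $L=\min_i|U_i|$ we get
\[
L=(1+o(1))N^2,\qquad L\le|U_i|\le L+D.
\]

\begin{lem}\label{lem:parse}
The following hold on the circles $U_i^{\pm1}$:
\begin{enumerate}
\item A subword of $\bar v_j^{\,\epsilon}$ of length at least $2P$ occurs once in each syllable of type $b_j^\epsilon$, and nowhere else.
\item No word of length $D$ occurs at two positions.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Any occurrence shares at least $P$ letters with some syllable. By (G1) that syllable has type $b_j^\epsilon$, and the occurrence is the expected one in its copy of $\bar v_j^{\,\epsilon}$.

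(2) Consider two occurrences of a word of length $D=4PN$. The first contains $3P$ consecutive syllables. By (1), the words $\bar v_j^{\,\pm1}$ in these syllables lie in consecutive syllables of the same types in the second occurrence as well. Each occurrence passes a seam at most once, so some $P$ consecutive syllables among the $3P$ are not separated by a seam in either occurrence. Their types spell a word of length $P$, which by (G1) has only one position in the words $u_i^{\pm1}$. Thus the two occurrences coincide.
\end{proof}

In particular, Proposition~\ref{prop:sc} applies to $(**)$. As in \cite{KW2}, a \emph{$U$-word} is a non-empty subword of a power of some $U_i^{\pm1}$. By (2), a $U$-word of length at least $D$ is read along a unique circle from a unique starting place. Consequently, if two $U$-words overlap in at least $D$ letters inside some word, then their union is a $U$-word. Also, every letter of $A^{\pm1}$ is a $U$-word. Otherwise $\bar v_1$ would be readable in a wedge of $n-1$ loop edges, contrary to (G2).

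\section{Finding a redundant arc}\label{S:arc}

\begin{prop}\label{prop:arc}
Let $x_1,\dots,x_{2n-1}$ be reduced words that generate $F(A)$, and let $Z$ be an occurrence in one of them of a $U$-word of length $L-4D$. Then there are a subword $W$ of $Z$ of length $10D$ and a family of disjoint occurrences of $W^{\pm1}$ in the $x_i$, one of them inside $Z$, with the following property. For any non-empty word $V$ over $A^{\pm1}$, replacing all these occurrences by $V^{\pm1}$ gives a generating tuple of $F(A)$.
\end{prop}

\begin{proof}
\textbf{Step 1: folding.} Let $\Gamma$ be the wedge of circles labelled by the non-empty $x_i$. It is full, so a sequence of folds takes it to the rose. Let $\Delta$ be the first graph in this sequence that has a full subgraph $\Psi$ with at most $K+2$ edges. We may assume that $\Psi$ has no vertex of degree $1$. We have $b(\Delta)\le2n-1$ and $b(\Psi)\ge n$.

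The circles of $\Gamma$ map to reduced paths $\gamma_i$, closed at the base vertex of $\Delta$, which cover $\Delta$ and generate $\pi_1(\Delta)$. In particular, only the base vertex can have degree $1$. Take as nodes the base vertex and all vertices of degree at least $3$. If there are $\nu$ nodes and $\alpha$ arcs, then $\alpha-\nu\le2n-2$ and $2\alpha\ge3\nu-2$. So $\alpha\le6n-4$, and we have a framing. The graph $\Psi$ is a union of arcs and has fewer than $M$ edges. Hence
\begin{equation}\label{eq:off}
\text{an interior path of length at least $M$ has no edge in $\Psi$.}
\end{equation}

Let $\zeta$ be the path in $\Delta$ that corresponds to $Z$. In Steps~2 and~3 we show that $\zeta$ has an interior subpath of length $10D$. This is obvious if $\Delta=\Gamma$, so in these two steps we assume that at least one fold was made. By the choice of $\Delta$ and Lemma~\ref{lem:full}, every connected subgraph of $\Delta$ with at most $K$ edges is then thin.

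\smallskip\noindent\textbf{Step 2: a $B$-graph.} By Lemma~\ref{lem:arc}, each $\bar v_j$ has a subword $m_j$ of length $M$ such that all paths in $\Delta$ labelled $m_j$ are interior. \emph{Mark} the $P$-th edge of every such path with $b_j$, and the inverse edge with $b_j^{-1}$. These marks do not conflict. Indeed, if two of the paths have equal or inverse $P$-th edges, then they share at least $P$ consecutive edges, and by (G1) they have the same index $j$ and the same direction.

Collapse all unmarked edges of $\Delta$. The marks make the quotient a $B$-graph $\hat\Delta$. Each arc of $\Delta$ becomes an arc or a point, so the images of the nodes form a framing of $\hat\Delta$. By \eqref{eq:off} all of $\Psi$ is collapsed, and therefore
\[
b(\hat\Delta)\le(2n-1)-n=n-1.
\]
Thus every connected subgraph of $\hat\Delta$ is thin.

\smallskip\noindent\textbf{Step 3: a long interior path.} The word $Z$ contains $N-o(N)$ whole syllables and passes the seam at most once. So it contains at least $N/3+2$ consecutive syllables not separated by the seam. Discard the first and the last of these. The others label a subpath $\zeta'$ of $\zeta$, and their types spell a subword $w$ of some $u_i^{\pm1}$ with $|w|\ge N/3$.

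We claim that the image of $\zeta'$ in $\hat\Delta$ has label $w$. A syllable of type $b_j^\epsilon$ contains $m_j^\epsilon$, and so contributes an edge marked $b_j^\epsilon$. Conversely, whenever $\zeta'$ crosses an edge marked $b_j^\epsilon$, the path $\zeta$ traverses the whole interior path labelled $m_j^\epsilon$ that produced the mark, because $\zeta$ extends at least $M$ edges beyond each end of $\zeta'$. By Lemma~\ref{lem:parse}(1), this crossing is one of those already counted. The claim follows.

Now apply Lemma~\ref{lem:arc} to $\hat\Delta$ and $w$. It shows that the image of $\zeta'$ has an interior subpath of length $M$. The part of $\zeta'$ running from the first to the last of these $M$ marked edges meets no node of $\Delta$. It spans at least $M-2$ syllables, so its length is at least $(M-2)(N-2P)>10D$.

\smallskip\noindent\textbf{Step 4: relabelling.} Let $\omega$ be an interior subpath of $\zeta$ of length $10D$, and let $W$ be its label. The paths $\gamma_i$ are reduced and start and end at a node, so they traverse $\omega^{\pm1}$ completely whenever they enter it. These traversals give our family of occurrences.

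Replace $\omega$ by a segment labelled $V$. By \eqref{eq:off} the new graph still contains $\Psi$, so it is full. It is homeomorphic to $\Delta$, and the paths corresponding to the $\gamma_i$ still generate its fundamental group. Hence their labels generate $F(A)$.
\end{proof}

\section{The reduction move}\label{S:reduction}

\begin{prop}\label{prop:reduce}
Suppose that a $(2n-1)$-tuple in $G$ lifts to a generating tuple of $F(A)$. Then it lifts to a generating tuple of reduced words none of which contains a $U$-word of length $L-4D$.
\end{prop}

\begin{proof}
Call a $U$-word \emph{long} if its length is at least $L-6D$. Choose a generating lift $(x_1,\dots,x_{2n-1})$, together with an expression of each $x_i$ as a product of $U$-words in $F(A)$, so that the pair
\[
(\text{total number of factors},\ \text{total length of the long factors})
\]
is lexicographically least. Free reduction deletes factors or replaces them by subwords, and so increases neither term. We may therefore assume that the products are reduced as written.

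For a word $Y$ with $|Y|>2D$, let $Y^\circ$ be $Y$ with $D$ letters deleted at each end. If such a $Y$ is a $U$-word occurring in some $x_i$, then $Y^\circ$ lies in a single factor. For suppose that consecutive factors $s,s'$ meet inside $Y^\circ$. Each of them lies in $Y$ or overlaps $Y$ in at least $D$ letters. So the union of $s$, $s'$ and $Y$ is a $U$-word, and we could use $ss'$ as a single factor.

Now suppose that some $x_i$ contains a $U$-word $Z$ of length $L-4D$. Take $W$ and the family of occurrences given by Proposition~\ref{prop:arc}. The word $W^\circ$ has length $8D$, so it labels a unique segment of a unique circle $C$ among the $U_j^{\pm1}$. Let $\ell$ be the length of $C$. Let $T$ be the label of the path that has the same initial and terminal points as this segment but goes the other way round $C$. In each occurrence of the family, replace $(W^\circ)^{\pm1}$ by $T^{\pm1}$. The new tuple generates $F(A)$ by Proposition~\ref{prop:arc}, and it has the same image in $G$ because $T=_GW^\circ$.

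Each replacement takes place inside one factor. Let $s$ be a factor in which $t\ge1$ replacements are made. Inverting $s$ if necessary, we may assume that it is read along $C$. By Lemma~\ref{lem:parse}(2), all $t$ replaced subwords are then copies of $W^\circ$ read on the same segment of $C$, so
\[
|s|\ge(t-1)\ell+8D.
\]
Each replacement lowers the signed distance travelled round $C$ by $\ell$. Thus the modified factor freely reduces to a word $\tilde s$ of length $\bigl||s|-t\ell\bigr|$, which is empty or a $U$-word. If $|s|\ge t\ell$, then $\tilde s$ is shorter than $s$. If $|s|<t\ell$, then $|\tilde s|\le\ell-8D\le L-7D$, so $\tilde s$ is not long. In both cases the contribution of this factor to the second term does not increase, and it decreases if $s$ is long.

The factor containing $Z^\circ$ is long, and a replacement is made in it, since $W\subset Z$ implies $W^\circ\subset Z^\circ$. So the second term has decreased, while the number of factors has not increased. This contradicts minimality.
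\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:generic} we may assume (G1) and (G2). Then $G$ is torsion-free and word-hyperbolic by Lemma~\ref{lem:parse}(2) and Proposition~\ref{prop:sc}. Write $\mathbf a=(a_1,\dots,a_n)$ and $\mathbf b=(b_1,\dots,b_n)$.

\smallskip\noindent\textbf{Nielsen inequivalence.} Suppose that $(\mathbf a,1^{n-1})\sim(\mathbf b,1^{n-1})$ in $G$. Performing the same operations in $F(A)$ lifts $(\mathbf b,1^{n-1})$ to a generating tuple of $F(A)$. Choose a generating lift $(x_1,\dots,x_{2n-1})$ as in Proposition~\ref{prop:reduce}, and put $v_i=1$ for $i>n$. Then $x_iv_i^{-1}=_G1$ for every $i$.

The reduced form of $x_iv_i^{-1}$ is an initial segment of $x_i$ followed by at most $N\le D$ letters. So it contains no $U$-word of length $L-3D$, and by Proposition~\ref{prop:sc} it is empty. Hence $x_i=v_i$ for all $i$, and $v_1,\dots,v_n$ generate $F(A)$. But by the cancellation bound in Section~\ref{S:relators}, every non-trivial element of $\langle v_1,\dots,v_n\rangle$ contains some $\bar v_j^{\,\pm1}$ as a subword, and $a_1$ does not. This is a contradiction.

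\smallskip\noindent\textbf{Rank.} The tuple $\mathbf a$ generates $G$. If an $(n-1)$-tuple $\mathbf c$ also did, then
\[
(\mathbf a,1^{n-1})\sim(\mathbf a,\mathbf c)\sim(\mathbf b,\mathbf c)\sim(\mathbf b,1^{n-1}),
\]
which we have just excluded. So $G$ has rank $n$.

\smallskip\noindent\textbf{One end.} By Stallings' theorem \cite{St1}, a finitely generated torsion-free non-cyclic group is either one-ended or a free product $G_1*G_2$ of non-trivial groups. Suppose that $G$ is such a product. By Grushko's theorem (see \cite{LS}), every generating tuple of $G$ is Nielsen equivalent to a generating tuple of $G_1$ followed by one of $G_2$. Write $\mathbf a\sim(\mathbf g,\mathbf h)$ and $\mathbf b\sim(\mathbf g',\mathbf h')$ in this way.

Both $(\mathbf g,\mathbf h')$ and $(\mathbf g',\mathbf h)$ generate $G$, which has rank $n$. So $\mathbf g$ and $\mathbf g'$ have the same length, as do $\mathbf h$ and $\mathbf h'$, and both lengths are at most $n-1$. Two applications of \eqref{eq:swap} now give
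\[
(\mathbf a,1^{n-1})\sim(\mathbf g,\mathbf h,1^{n-1})\sim(\mathbf g',\mathbf h,1^{n-1})\sim(\mathbf g',\mathbf h',1^{n-1})\sim(\mathbf b,1^{n-1}),
\]
again a contradiction. Thus $G$ is one-ended.
\end{proof}

\end{document}
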